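\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{tikz-cd}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\uZ}{\underline{\Z}}
\newcommand{\vb}{\overline{v}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
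\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Real deformation K-theory]{Real deformation K-theory and spaces of orthogonal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stable topology of spaces of unitary representations is governed by two theorems of Lawson, the Bott cofibre sequence and the product formula. We settle the corresponding questions for orthogonal and symplectic representations of all finitely generated groups. The Bott sequence holds in Real K-theory, and it extends to the non-compact classical groups. The product formula is false in general. We compute its error term, and show that it disappears when orthogonal and symplectic representations are treated together. As applications we determine the stable spaces of matrices subject to an arbitrary pattern of commutation relations, and the stable moduli spaces of flat orthogonal and symplectic bundles on orientable surfaces.
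\end{abstract}

\maketitle

\section{Introduction}

For a finitely generated group $\Gamma$ and a compact Lie group $G$, let $\Hom(\Gamma,G)$ be the space of homomorphisms and $\Rep(\Gamma,G)$ its quotient by conjugation. For $\Gamma=\Z^n$ the former is the space of commuting $n$-tuples in $G$. For the fundamental group of a manifold the latter is the moduli space of flat connections. If $G(m)$ is one of $O(m)$, $U(m)$ and $Sp(m)$, then direct sum turns
\[
\coprod_{m\geq 0}\Hom(\Gamma,G(m))_{hG(m)}\qquad\text{and}\qquad \coprod_{m\geq 0}\Rep(\Gamma,G(m))
\]
into $E_\infty$-spaces. The group completions of the first are the \emph{deformation K-theory} spectra $ko(\Gamma)$, $ku(\Gamma)$ and $ksp(\Gamma)$. We denote those of the second by $RO(\Gamma)$, $RU(\Gamma)$ and $RSp(\Gamma)$. For many groups these spectra determine the stable spaces $\Hom(\Gamma,O)$, $\Rep(\Gamma,O)$, and so on (Lemma \ref{lem:spaces}).

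The unitary theory goes back to Carlsson. It is computable because of two theorems of Lawson \cite{Law06,Law09}, which provide equivalences
\[
ku(\Gamma)/v\simeq RU(\Gamma)\,,\qquad ku(\Gamma)\wedge_{ku}ku(\Gamma')\simeq ku(\Gamma\times\Gamma')\,,
\]
where $v$ is the Bott class. Ramras used them, for example, to determine the stable moduli space of flat unitary connections on a surface \cite{Ram11}. Gritschacher and Hausmann \cite{GH19} point out that no orthogonal counterparts of Lawson's results are known. They get around this for $\Gamma=\Z^n$, by identifying the $C_2$-space of commuting unitary matrices with an infinite loop space of Atiyah's Real K-theory. Their argument rests on simultaneous diagonalisation, so it is confined to abelian groups.

This article treats all finitely generated groups. We construct genuine $C_2$-spectra $k\R(\Gamma)$ and $k\HH(\Gamma)$. Both have underlying spectrum $ku(\Gamma)$, and their fixed point spectra are $ko(\Gamma)$ and $ksp(\Gamma)$. For the trivial group they are connective Real K-theory $k\R$ \cite{Ati66} and connective Quaternionic K-theory $k\HH$ \cite{Dup69}. Let $\sigma$ be the sign representation and $\vb\in\pi^{C_2}_{1+\sigma}k\R$ the Real Bott class. Our first result is the Bott sequence.

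\begin{Theorem}\label{thm:bott}
For every finitely generated group $\Gamma$, passage to isomorphism classes induces natural equivalences
\[
(k\R(\Gamma)/\vb)^{C_2}\simeq RO(\Gamma)\,,\qquad (k\HH(\Gamma)/\vb)^{C_2}\simeq RSp(\Gamma)\,.
\]
Consequently, with $\eta$ the Hopf map, there are cofibre sequences of ordinary spectra
\[
\Sigma^2ku(\Gamma)\to ko(\Gamma)/\eta\to RO(\Gamma)\,,\qquad \Sigma^2ku(\Gamma)\to ksp(\Gamma)/\eta\to RSp(\Gamma)\,.
\]
\end{Theorem}

Corollary \ref{cor:noncompact} extends the second formulation to the classical non-compact groups, such as $O(p,q)$ and $Sp_{2m}(\R)$.

The product formula behaves differently, because the tensor product of two quaternionic representations is real. Accordingly, we form the $\Z/2$-graded $C_2$-spectrum $k\MM(\Gamma)$ with even part $k\R(\Gamma)$ and odd part $k\HH(\Gamma)$. For the trivial group this is a commutative ring spectrum $k\MM$. Let $Q_*(\Gamma)$ be the homotopy groups of the fixed points of the cofibre of
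\begin{equation}\label{eq:Q}
k\HH\wedge_{k\R}k\R(\Gamma)\to k\HH(\Gamma)\,.
\end{equation}
These groups can be thought of as the mod $2$ homology of the space of irreducible representations of quaternionic type.

\begin{Theorem}\label{thm:product}
Let $\Gamma$ and $\Gamma'$ be finitely generated groups.
\begin{enumerate}
\item Tensor product induces an equivalence $k\MM(\Gamma)\wedge_{k\MM}k\MM(\Gamma')\simeq k\MM(\Gamma\times\Gamma')$.
\item The cofibre of $k\R(\Gamma)\wedge_{k\R}k\R(\Gamma')\to k\R(\Gamma\times\Gamma')$ has trivial underlying spectrum, and its fixed points have homotopy groups $Q_*(\Gamma)\otimes_{\F_2}Q_*(\Gamma')$. Thus this map is an equivalence if and only if $Q_*(\Gamma)=0$ or $Q_*(\Gamma')=0$.
\item The fixed point spectrum defining $Q_*(\Gamma)$ has an exhaustive filtration with one quotient $\Sigma^dH\F_2$ for each $d$-cell of irreducible representations of quaternionic type (see Lemma \ref{lem:cells}).
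\end{enumerate}
\end{Theorem}

So the product formula over $k\R$ holds when one factor has no quaternionic irreducibles, and it fails when both factors are the quaternion group of order $8$.

We give two applications. For a simple graph $L$ with vertices $1,\dots,n$, put
\[
C_L(G)=\{(g_1,\dots,g_n)\in G^{\times n}\mid g_ig_j=g_jg_i\text{ for every edge }ij\}\,,\qquad T_L=\bigvee_{c\neq\emptyset}S^{|c|\cdot\sigma}\,,
\]
where $c$ runs over the cliques of $L$. Let $\uZ$ be the constant Mackey functor, and let $\uZ^*\subset\uZ$ be the subfunctor with underlying group $\Z$ and fixed part $2\Z$.

\begin{Theorem}\label{thm:graph}
For every finite simple graph $L$ there are equivalences
\begin{align*}
C_L(O)&\simeq\Omega^\infty(k\R\wedge T_L)^{C_2}, & C_L(O)/O&\simeq\Omega^\infty(H\uZ\wedge T_L)^{C_2},\\
C_L(Sp)&\simeq\Omega^\infty(k\HH\wedge T_L)^{C_2}, & C_L(Sp)/Sp&\simeq\Omega^\infty(H\uZ^*\wedge T_L)^{C_2},
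\end{align*}
and $C_L(U)\simeq\Omega^\infty(ku\wedge T_L)$.
\end{Theorem}

For a complete graph this recovers the description of commuting orthogonal matrices in \cite{GH19}. We deduce the theorem from a formula for arbitrary graph products of groups (Proposition \ref{prop:graphproduct}).

\begin{Theorem}\label{thm:surface}
Let $\pi$ be the fundamental group of a closed orientable surface of genus $g\geq1$. Then $k\MM(\pi)\simeq k\MM\wedge(S^0\vee\bigvee_{2g}S^\sigma\vee S^{2\sigma})$, and the stable moduli spaces of flat connections are
\[
\Rep(\pi,O)\simeq(\Z/2)^{2g+1}\times\C\mathrm P^\infty\,,\qquad \Rep(\pi,Sp)\simeq\C\mathrm P^\infty\,.
\]
\end{Theorem}

All of these results are stable; we make no claims about a fixed rank $m$. The proofs of Theorems \ref{thm:bott} and \ref{thm:product} rest on an excision theorem, valid before group completion, which reduces both to the division algebras $\R$, $\C$ and $\HH$. They do not use Lawson's theorems, and they reprove them on underlying spectra.

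Several ideas come from earlier work. Filtering by irreducible representations is Lawson's idea \cite{Law09}, and working $C_2$-equivariantly is that of \cite{GH19}. Spaces of $*$-homomorphisms were used to model connective K-homology by Segal \cite{Seg77} and by Dadarlat and N\'emethi \cite{DN90}. The ring $k\MM$ is a connective form of the theory considered by Dupont \cite{Dup69}. For the trivial group, the identification of $k\R/\vb$ is due to Dugger \cite{Du05}. The periodic K\"unneth theorem for real $C^*$-algebras is due to Boersema \cite{Boe02}; the error term in Theorem \ref{thm:product} is invisible in periodic K-theory. The rotation in Lemma \ref{lem:amalgam} is Cuntz's \cite{Cun82}, and free products were treated in the unitary case by Ramras \cite{Ram07}. For recent work relating the complex theory to E-theory and to approximate representations, see \cite{Bun26,Wil26}.

\section{Proofs of the main results}\label{sec:main}

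In this section we prove Theorems \ref{thm:bott} and \ref{thm:product}. The applications follow in Section \ref{sec:groups}.

The induction forces us to leave the category of groups. By an \emph{algebra} we mean a unital separable real $C^*$-algebra, possibly zero. Maps are unital $*$-homomorphisms, and $\otimes$ is the maximal tensor product over $\R$. Representations are finite dimensional, and real unless stated otherwise. We write $C(Y)$ for the real valued functions on a compact space $Y$. We work in the $\infty$-categories of spaces and spectra.

Let $\Hom_m(A)$ be the compact Hausdorff $O(m)$-space of maps $A\to M_m(\R)$, and set
\[
\cM(A)=\coprod_m\Hom_m(A)_{hO(m)}\,,\qquad\cR(A)=\coprod_m\Hom_m(A)/O(m)\,.
\]
Let $K(A)$ and $R(A)$ be the connective spectra obtained by group completion. If $A$ is the full real group $C^*$-algebra $C^*\Gamma$, then $K(A)$, $K(A\otimes\C)$ and $K(A\otimes\HH)$ are $ko(\Gamma)$, $ku(\Gamma)$ and $ksp(\Gamma)$, and similarly for $R$.

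We now construct the $C_2$-spectra. For $\epsilon\in\Z/2$, let $\cV^\epsilon_n(A)$ be the groupoid of Hermitian vector bundles on $\Delta^n$ with a continuous family of complex representations of $A$. It is symmetric monoidal under direct sum. Let $C_2$ act by $V\mapsto\overline V$, with the canonical isomorphism $\overline{\overline V}\cong V$ multiplied by $(-1)^\epsilon$. A homotopy fixed point is then a family together with an antiunitary operator $J$ that commutes with $A$ and satisfies $J^2=(-1)^\epsilon$. Tensor product gives equivariant pairings
\[
\cV^\epsilon_n(A)\times\cV^{\epsilon'}_n(B)\to\cV^{\epsilon+\epsilon'}_n(A\otimes B)\,.
\]

A commutative monoid $\mathcal X$ in spaces with $C_2$-action extends to a Mackey functor in commutative monoids, with values $\mathcal X$ and $\mathcal X^{hC_2}$. This extension is lax symmetric monoidal, and Mackey functors in spectra are the same as genuine $C_2$-spectra; see \cite{BGS20} and \cite[Section 2 and Appendix A]{CMNN24}. We apply this in each simplicial degree, take the geometric realization, and group complete. The result is a contravariant, lax symmetric monoidal functor
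\[
A\mapsto k\MM(A)=(k\R(A),k\HH(A))
\]
to $\Z/2$-graded $C_2$-spectra. Bundles on a simplex are trivial, so the realizations of $\cV^\epsilon_\bullet(A)$, $\cV^0_\bullet(A)^{hC_2}$ and $\cV^1_\bullet(A)^{hC_2}$ are $\cM(A\otimes\C)$, $\cM(A)$ and $\cM(A\otimes\HH)$. Hence both parts have underlying spectrum $K(A\otimes\C)$, and
\[
k\R(A)^{C_2}=K(A)\,,\qquad k\HH(A)^{C_2}=K(A\otimes\HH)\,.
\]
We put $k\MM=k\MM(\R)$ and $k\MM(\Gamma)=k\MM(C^*\Gamma)$. The symbol $[1]$ denotes the shift of the $\Z/2$-grading.

\begin{Lemma}\label{lem:simple}
Let $E$ be a matrix algebra over $\R$, $\C$ or $\HH$, and let $B$ be any algebra. Then $k\MM(E\otimes B)$ is equivalent to $k\MM(B)$, $(C_2)_+\wedge k\MM(B)$ or $k\MM(B)[1]$, respectively. The product map $k\MM(E)\wedge_{k\MM}k\MM(B)\to k\MM(E\otimes B)$ is an equivalence.
\end{Lemma}

\begin{proof}
Let $W$ be an irreducible complex representation of $E$. In the first and third case $W$ carries an operator $J$ with $J^2=1$, respectively $J^2=-1$. It is therefore a fixed object of even, respectively odd, degree, and $W\otimes-$ is an equivariant equivalence of groupoids.

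In the second case every complex representation of $E\otimes B$ is canonically of the form $(W\otimes V_+)\oplus(\overline W\otimes V_-)$, and conjugation interchanges the summands. So the map $(C_2)_+\wedge k\MM(B)\to k\MM(E\otimes B)$ adjoint to multiplication by $W$ is an equivalence, both on underlying spectra and on fixed points.

In each case the equivalence is multiplication by $W$. Comparing with the case $B=\R$ gives the last claim.
\end{proof}

From now on $E$ always denotes such a matrix algebra.

\begin{Def}
A \emph{cell attachment} of dimension $d$ and type $E$ is a commutative square of algebras
\[
\begin{tikzcd}
A\ar[r,"\phi"]\ar[d,two heads]&C(D^d)\otimes E\ar[d,two heads]\\
A'\ar[r]&C(S^{d-1})\otimes E
\end{tikzcd}
\]
with the following two properties. For $y$ in the open disc the map $\phi_y\colon A\to E$ is onto, so that it defines an irreducible representation of $A$. Moreover, $y\mapsto\phi_y$ is a bijection from the open disc to the set of isomorphism classes of those irreducible representations of $A$ that do not factor through $A'$.
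\end{Def}

The following excision theorem is the main step.

\begin{Prop}\label{prop:excision}
For every algebra $B$, the functors $\cM(-\otimes B)$ and $\cR(-\otimes B)$ send cell attachments to pushouts of $E_\infty$-spaces. Hence $K(-\otimes B)$, $R(-\otimes B)$ and $k\MM(-\otimes B)$ send them to pushouts of spectra, respectively of graded $C_2$-spectra.
\end{Prop}

\begin{proof}
Write $\cM$, $\cM'$, $\cD$ and $\mathcal S$ for the values of $\cM(-\otimes B)$ on $A$, $A'$, $C(D^d)\otimes E$ and $C(S^{d-1})\otimes E$. We have to show that $\cM'\otimes_{\mathcal S}\cD\to\cM$ is an equivalence.

Let $Y_j=\Hom_j(C(D^d)\otimes E\otimes B)$. A point of $Y_j$ has a finite support in $D^d$. Let $\partial Y_j$ consist of the points whose support meets $S^{d-1}$. We claim that $\partial Y_j\subset Y_j$ is a closed $O(j)$-cofibration. We may assume $d,j>0$. The largest norm $r(\rho)$ of a point in the support of $\rho$ is the operator norm of $\rho$ applied to the function $|y|$. So $r$ is continuous and invariant, and $\partial Y_j=r^{-1}(1)$. Scaling the support by a factor that runs from $1$ to $1/r(\rho)$ is an equivariant strong deformation retraction of $\{r>1/2\}$ onto $\partial Y_j$. This proves the claim.

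Now let $V$ be a representation of $A\otimes B$. Its $A$-isotypic components are $B$-invariant. So it splits canonically as $V'\oplus V''$, where $V'$ factors through $A'\otimes B$ and $V''$ is a sum of isotypic components $V_y$ indexed by points of the open disc. The algebra $A$ acts on $V_y$ through the surjection $\phi_y$. Hence $V''$ is pulled back from a unique representation of $C(D^d)\otimes E\otimes B$ supported in the open disc.

Let $F_j\subset\Hom_m(A\otimes B)$ be defined by $\dim V''\leq j$. Direct sum gives a map of pairs
\begin{equation}\label{eq:relhomeo}
O(m)\times_{O(m-j)\times O(j)}\bigl(\Hom_{m-j}(A'\otimes B)\times(Y_j,\partial Y_j)\bigr)\longrightarrow(F_j,F_{j-1})\,.
\end{equation}
By the previous paragraph it restricts to a bijection between the complements of the subspaces. By induction on $j$, all spaces involved are compact Hausdorff. So $F_j$ is the strict pushout along the closed $O(m)$-cofibration in the source of \eqref{eq:relhomeo}.

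Take homotopy orbits and sum over $m$. Writing $\cD_j=(Y_j)_{hO(j)}$ and $\partial\cD_j=(\partial Y_j)_{hO(j)}$, we obtain a filtration of $\cM$ by $\cM'$-modules, with $F_0\cM=\cM'$ and with pushouts of $\cM'$-modules
\[
\begin{tikzcd}
\cM'\times\partial\cD_j\ar[r]\ar[d]&F_{j-1}\cM\ar[d]\\
\cM'\times\cD_j\ar[r]&F_j\cM\rlap{\,.}
\end{tikzcd}
\]
The filtration is finite in each dimension $m$, so its colimit is $\cM$. The same construction applies to the cell attachment with $A=C(D^d)\otimes E$ and $A'=C(S^{d-1})\otimes E$. It builds the $\mathcal S$-module $\cD$ from the free modules on the same pairs $(\cD_j,\partial\cD_j)$, compatibly with the map $\cD\to\cM$. The functor $\cM'\otimes_{\mathcal S}-$ preserves colimits and free modules. By induction, $\cM'\otimes_{\mathcal S}F_j\cD\to F_j\cM$ is an equivalence for all $j$. This proves the statement for $\cM$.

For $\cR$, take strict orbits in \eqref{eq:relhomeo} and argue in the same way. Group completion is a left adjoint, which gives the statements for $K$ and $R$. The one for $k\MM$ follows by applying the result for $K$ to $B$, $B\otimes\C$ and $B\otimes\HH$.
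\end{proof}

Call an algebra $A$ \emph{cellular} if every $\Hom_m(A)$ admits the structure of a finite $O(m)$-CW complex. This holds whenever these spaces are compact semialgebraic $O(m)$-sets \cite{PS98}. In particular it holds for $C^*\Gamma$ if $\Gamma$ is finitely generated, since $\Hom(\Gamma,O(m))$ is then a compact real algebraic set.

\begin{Lemma}\label{lem:cells}
Let $A$ be cellular. In each equivariant cell of $\Hom_m(A)$, either all representations are reducible, or all are irreducible of the same type. There is a finite or infinite tower $\dots\to A_2\to A_1\to A_0=0$ of quotients of $A$ in which each step is a cell attachment, one for each cell of irreducible representations. For each $m$ there is an $i$ such that all $m$-dimensional representations of $A$ factor through $A_i$.
\end{Lemma}

\begin{proof}
Restricting the characteristic map of a cell $O(m)/H\times D^d$ to the identity coset gives a family of $H$-fixed representations $\phi_y$, $y\in D^d$. For $y$ in the open disc, $H$ is the group of orthogonal elements in the commutant of $\phi_y$, and these span the commutant. So the commutant does not depend on $y$, which proves the first claim.

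Suppose the cell consists of irreducibles, and let $E\subset M_m(\R)$ be the commutant of $H$. Then the family is a map $\phi\colon A\to C(D^d)\otimes E$. By the double commutant theorem, $\phi_y$ is onto $E$ for $y$ in the open disc.

Order the cells of irreducibles first by $m$ and then by $d$. A representation $\phi_y$ with $y\in S^{d-1}$ is either reducible or lies in an irreducible cell of lower dimension. In both cases its irreducible summands lie in earlier cells. Let $A_i$ be the image of $A$ in the product of the first $i$ algebras $C(D^d)\otimes E$. Every irreducible representation of a unital $C^*$-subalgebra occurs in the restriction of an irreducible representation of the ambient algebra. (Complexify and extend a pure state.) Therefore the irreducible representations of $A_i$ are exactly those in the first $i$ cells. It follows that the restriction of the $i$-th map $\phi$ to $S^{d-1}$ factors through $A_{i-1}$, and that we obtain a cell attachment. The last claim holds because there are finitely many cells for each $m$.
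\end{proof}

Call a contravariant functor $T$ from algebras to a cocomplete stable $\infty$-category \emph{excisive} if it has the following properties.
\begin{enumerate}
\item $T(0)=0$, and $T$ sends cell attachments to pushouts.
\item Evaluation at a point induces an equivalence $T(E)\simeq T(C(D^d)\otimes E)$.
\item $T(A)\simeq\colim_iT(A_i)$ for each tower as in Lemma \ref{lem:cells}.
\end{enumerate}
The functors $K(-\otimes B)$, $R(-\otimes B)$ and $k\MM(-\otimes B)$ are excisive. Indeed, (1) is Proposition \ref{prop:excision}, (2) follows by contracting the disc, and (3) holds because each $\Hom_m(A_i\otimes B)$ is eventually equal to $\Hom_m(A\otimes B)$. Excisive functors are closed under cofibres, and under composition with colimit preserving functors.

\begin{Cor}\label{cor:devissage}
If $T$ is excisive and $A$ is cellular, then $T(A)$ has an exhaustive filtration with one quotient $\Sigma^dT(E)$ for each $d$-cell of irreducibles of type $E$. In particular, a natural transformation of excisive functors that is an equivalence on all matrix algebras over $\R$, $\C$ and $\HH$ is an equivalence on all cellular algebras.
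\end{Cor}

\begin{proof}
Abbreviate $T(C(Y)\otimes E)$ to $T_Y$, and let $X_d$ be the cofibre of $T_{S^{d-1}}\to T_{D^d}$. By (1), (3) and Lemma \ref{lem:cells}, it suffices to show that $X_d\simeq\Sigma^dT(E)$. This is clear for $d=0$. Consider the inclusions $D^d\subset S^d\subset D^{d+1}$, the first being a hemisphere. By (1) the first induces a map with cofibre $X_d$, and by (2) the composite induces an equivalence. Hence $X_{d+1}\simeq\Sigma X_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}(1)]
Fix $B$. The map $k\MM(A)\wedge_{k\MM}k\MM(B)\to k\MM(A\otimes B)$ is a transformation of excisive functors of $A$. It is an equivalence for $A=E$ by Lemma \ref{lem:simple}, hence for all cellular $A$. Finally, $C^*(\Gamma\times\Gamma')=C^*\Gamma\otimes C^*\Gamma'$.
\end{proof}

We turn to the Bott sequence. For a finite $C_2$-CW complex $Y$ with involution $\tau$, let $C_\R(Y)$ be the algebra of functions $f\colon Y\to\C$ with $f(\tau y)=\overline{f(y)}$. Evaluation defines an equivariant family of complex representations of $C_\R(Y)$, parametrised by $Y$.

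\begin{Lemma}\label{lem:realspace}
For every algebra $B$, this family induces an equivalence
\[
Y_+\wedge k\MM(B)\simeq k\MM(C_\R(Y)\otimes B)\,.
\]
\end{Lemma}

\begin{proof}
Both sides are equivariant homotopy functors of $Y$. Attaching a fixed cell to $Y$ gives a cell attachment of type $\R$, and attaching a free cell gives one of type $\C$. By Proposition \ref{prop:excision} we are reduced to the two orbits, which are covered by Lemma \ref{lem:simple}.
\end{proof}

\begin{Lemma}\label{lem:point}
The homotopy groups of $(k\R(E)/\vb)^{C_2}$ are concentrated in degree $0$, where they agree with $\pi_0K(E)=\Z$.
\end{Lemma}

\begin{proof}
Let $M=k\R(E)$. By Lemma \ref{lem:simple}, the $C_2$-space $\Omega^\infty M$ represents the K-theory of Real, complex or Quaternionic vector bundles. In each of these theories multiplication by $\vb$ is an isomorphism \cite{Ati66,Dup69}. Thus $\vb\colon M\to\Sigma^{-1-\sigma}M$ induces isomorphisms on $\pi_k$ and $\pi_k^{C_2}$ for $k\geq0$.

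Let $C$ be the cofibre of this map. Since $M$ is connective, $\pi_kC=\pi_k^{C_2}C=0$ for $k\geq0$. Moreover $\pi_{-1}C\cong\pi_1M=0$. The cofibre sequence $(C_2)_+\to S^0\to S^\sigma$ gives exact sequences
\[
\pi_k^{C_2}C\to\pi_k^{C_2}(S^\sigma\wedge C)\to\pi_{k-1}C\,.
\]
So the middle group vanishes for $k\geq0$. As $M/\vb\simeq S^{1+\sigma}\wedge C$, we get $\pi_k^{C_2}(M/\vb)=0$ for $k\geq1$. In degrees $k\leq0$ the groups of $M$ and $M/\vb$ agree, because $S^{1+\sigma}\wedge M$ is $1$-connective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bott}]
Let $\PP=\C\mathrm P^1\cong S^{1+\sigma}$ with complex conjugation. Let $\mathcal L$ be the tautological line bundle, so that $\vb=[\mathcal L]-1$, and let $e\in M_2(C_\R(\PP))$ be the projection onto $\mathcal L$. A complex representation $V=\bigoplus_{x\in\PP}V_x$ of $C_\R(\PP)\otimes A$ determines two representations of $A$, namely
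\[
\lambda_0V=V\qquad\text{and}\qquad\lambda_1V=e(\C^2\otimes V)=\bigoplus_x\mathcal L_x\otimes V_x\,.
\]
Both constructions are additive, equivariant, defined for families, and compatible with tensor products. By Lemma \ref{lem:realspace} they give two maps $\PP_+\wedge k\R(A)\to k\R(A)$. These are multiplication by the classes $1$ and $[\mathcal L]$ in the Real K-theory of $\PP$. Under the stable splitting $\PP_+\simeq S^0\vee S^{1+\sigma}$ they become $(1,0)$ and $(1,\vb)$. Their pushout is therefore $k\R(A)/\vb$.

The complex representations $\lambda_0V$ and $\lambda_1V$ are isomorphic. Two real representations with isomorphic complexifications are isomorphic, so the same holds when $V$ is real. Hence the two composites
\[
\cV^0_\bullet(C_\R(\PP)\otimes A)^{hC_2}\rightrightarrows\cV^0_\bullet(A)^{hC_2}\to\operatorname{Sing}_\bullet\cR(A)
\]
are equal. The target is discrete in each simplicial degree, so no coherence data are needed. We obtain a commutative square, natural in $A$,
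\[
\begin{tikzcd}
K(C_\R(\PP)\otimes A)\ar[r,"\lambda_1"]\ar[d,"\lambda_0"']&K(A)\ar[d]\\
K(A)\ar[r]&R(A)\rlap{\,,}
\end{tikzcd}
\]
and with it a natural map $(k\R(A)/\vb)^{C_2}\to R(A)$ of excisive functors. For $A=E$ we have $R(E)=H\Z$, and the map is an equivalence by Lemma \ref{lem:point}. By Corollary \ref{cor:devissage} it is an equivalence for all cellular $A$. The same argument applies to the functors obtained by replacing $A$ with $A\otimes\HH$, and $k\R(A\otimes\HH)\simeq k\HH(A)$ by Lemma \ref{lem:simple}. This proves the two equivalences.

For the cofibre sequences, let $a\colon S^0\to S^\sigma$ be the inclusion. We use the relations
\begin{equation}\label{eq:relations}
a\vb=\eta\,,\qquad a^3\vb=0
\end{equation}
in the coefficients of $k\R$; see \cite{Du05} or \cite[Section 3]{GH19}. For a $k\R$-module $M$, the first relation factors $\eta$ as
\[
\Sigma M\xrightarrow{a}\Sigma^{1+\sigma}M\xrightarrow{\vb}M\,.
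\]
The cofibre of $a$ is $\Sigma^2(C_2)_+\wedge M$. So there is a cofibre sequence $\Sigma^2(C_2)_+\wedge M\to M/\eta\to M/\vb$. Take fixed points for $M=k\R(A)$ and $M=k\HH(A)$.
\end{proof}

\begin{Remark}
For $\Gamma=\Z^n$, the space $\Rep(\Gamma,O)$ is the fixed point set of conjugation on $\Rep(\Gamma,U)$, as shown in \cite{GH19}. This fails for general groups, since quaternionic representations are self-conjugate too. That is why the proof does not use the $C_2$-space $\Rep(\Gamma,U)$ as a model for $k\R(\Gamma)/\vb$.
\end{Remark}

It remains to compute the error term in the product formula over $k\R$. Let $\Phi$ denote geometric fixed points. This functor is symmetric monoidal, preserves colimits and inverts $a$. It agrees with fixed points on $C_2$-spectra whose underlying spectrum is trivial. Recall that $\pi_*\Phi H\uZ=\F_2[u]$ with $|u|=2$.

\begin{Lemma}\label{lem:phi}
There is a ring isomorphism $\pi_*\Phi k\MM\cong\F_2[u]$, under which $u\in\pi_2\Phi k\HH$ is odd.
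\end{Lemma}

\begin{proof}
Lemma \ref{lem:point} and ordinary Bott periodicity show that $k\R/\vb$ and $k\HH/\vb$ are the zeroth Postnikov sections of $k\R$ and $k\HH$. Complex dimension identifies them with $H\uZ$ and $H\uZ^*$, and it defines a ring map $k\R\vee k\HH\to H\uZ$.

The quotient $\uZ/\uZ^*$ has fixed part $\F_2$ and underlying group $0$. So $\pi_*\Phi H\uZ^*$ is the ideal $(u)\subset\F_2[u]$. By \eqref{eq:relations}, $\vb$ acts as zero on geometric fixed points. For $M=k\R$ or $k\HH$ we therefore have short exact sequences
\[
0\to\pi_k\Phi M\to\pi_k\Phi(M/\vb)\to\pi_{k-2}\Phi M\to0\,.
\]
Induction on $k$ shows that $\pi_*\Phi k\R$ maps isomorphically onto $\F_2[u^2]$, and $\pi_*\Phi k\HH$ onto $u\F_2[u^2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}(2) and (3)]
Put $P(A)=k\MM\wedge_{k\R}k\R(A)$. Let $N(A)$ be the cofibre of the multiplication $\mu_A\colon P(A)\to k\MM(A)$. The even part of $\mu_A$ is the identity, and its odd part is \eqref{eq:Q}. Non-equivariantly $k\HH$ is free of rank one over $k\R$, and $\mu_A$ is an equivalence. So $N(A)$ is purely odd and has trivial underlying spectrum, and $Q_*(A)=\pi_*\Phi N(A)$.

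The functor $N$ is excisive. By Lemma \ref{lem:simple}, $\Phi N(E)=0$ if $E$ is of real or complex type. If $E$ is of quaternionic type, then the odd part of $\mu_E$ is the multiplication $k\HH\wedge_{k\R}k\HH\to k\R$. By Lemma \ref{lem:phi}, this induces the inclusion $u^2\F_2[u^2]\subset\F_2[u^2]$ on geometric fixed points. Hence $\Phi N(E)\simeq H\F_2$, and (3) follows from Corollary \ref{cor:devissage}.

Now let $A=C^*\Gamma$ and $B=C^*\Gamma'$. By (1), the map in (2) is the even part of
\[
\mu_A\wedge\mu_B\colon P(A)\wedge_{k\MM}P(B)\to k\MM(A)\wedge_{k\MM}k\MM(B)\,.
\]
The cofibre of this map has a filtration with the three quotients
\[
N(A)\wedge_{k\R}k\R(B)\,,\qquad k\R(A)\wedge_{k\R}N(B)\,,\qquad N(A)\wedge_{k\MM}N(B)\,.
\]
The first two are purely odd. So the cofibre we want is the even part of the third. Its underlying spectrum is trivial, and its fixed points are the even part of $\Phi N(A)\wedge_\Lambda\Phi N(B)$, where $\Lambda=\Phi k\MM$.

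Since $\Phi N(A)$ is purely odd, the odd element $u$ annihilates its homotopy groups. Each homotopy class therefore extends to a $\Lambda$-module map from a suspension of $(\Lambda/u)[1]$. By Lemma \ref{lem:phi} we have $\pi_*(\Lambda/u)=\F_2$. So a basis of $Q_*(A)$ exhibits $\Phi N(A)$ as a wedge of suspensions of $(\Lambda/u)[1]$, and likewise for $B$. Finally, the homotopy of $\Lambda/u\wedge_\Lambda\Lambda/u$ consists of an even copy of $\F_2$ in degree $0$ and an odd copy in degree $3$. Thus the even part of $\Phi N(A)\wedge_\Lambda\Phi N(B)$ has homotopy groups $Q_*(A)\otimes Q_*(B)$.
\end{proof}

\section{Homotopy groups}\label{sec:groups}

We first pass from spectra to spaces, then prove Theorems \ref{thm:graph} and \ref{thm:surface}, and finally treat non-compact groups. A tilde denotes the fibre of restriction to the trivial subgroup. It is a natural wedge summand.

\subsection{Stable representation spaces}

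Let $G$ be $O$, $U$ or $Sp$. Say that $\Gamma$ \emph{has stable inverses} in $G$ if for each representation $\rho$ there is a $\rho'$ such that $\rho\oplus\rho'$ can be deformed to a trivial representation. In the unitary case the following lemma is due to Ramras \cite{Ram07,Ram11}.

\begin{Lemma}\label{lem:spaces}
If $\Gamma$ has stable inverses in $O$, there are natural equivalences
\[
\Hom(\Gamma,O)\simeq\Omega^\infty\widetilde{ko}(\Gamma)\,,\qquad\Rep(\Gamma,O)\simeq\Omega^\infty\widetilde{RO}(\Gamma)\,.
\]
The same holds for $U$ and $Sp$.
\end{Lemma}

\begin{proof}
Let $x$ be a point of an $E_\infty$-space $\mathcal X$, and suppose that the cyclic permutation of $x^{\oplus3}$ is null-homotopic as a loop. Then the telescope of $\mathcal X$ along $x$ is the localization $\mathcal X[x^{-1}]$ \cite[Proposition 5.1]{BEH21}.

Take $x$ to be the trivial representation of rank one. The condition holds for $\cR(C^*\Gamma)$, which is strictly commutative. It holds for $\cM(C^*\Gamma)$ because the cyclic permutation lies in the connected group $SO(3)$ of automorphisms of $x^{\oplus3}$. By hypothesis both localizations are group-like. Hence
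\[
\Z\times\Hom(\Gamma,O)_{hO}\simeq\Omega^\infty ko(\Gamma)\,,\qquad\Z\times\Rep(\Gamma,O)\simeq\Omega^\infty RO(\Gamma)\,.
\]
Now take the fibres of the maps to the corresponding spaces $\Z\times BO$ and $\Z$ for the trivial group. The other two cases are identical.
\end{proof}

\subsection{Partially commuting matrices}

Let $\Gamma=\Gamma_1*_{\Gamma_0}\Gamma_2$ be an amalgamated product in which $\Gamma_0$ is a retract of both factors, with retractions $r_i\colon\Gamma_i\to\Gamma_0$. These induce retractions of $\Gamma$ onto $\Gamma_1$, $\Gamma_2$ and $\Gamma_0$.

\begin{Lemma}\label{lem:amalgam}
Pullback along the retractions exhibits $k\MM(\Gamma)$ as the pushout of $k\MM(\Gamma_1)\leftarrow k\MM(\Gamma_0)\to k\MM(\Gamma_2)$. If $\Gamma_1$ and $\Gamma_2$ have stable inverses in $G$, then so does $\Gamma$.
\end{Lemma}

\begin{proof}
A representation $\rho$ of $\Gamma$ on $V$ is a pair $(\rho_1,\rho_2)$ with a common restriction $\rho_0$ to $\Gamma_0$. Let $e_i\rho$ be the result of restricting to $\Gamma_i$ and pulling back to $\Gamma$. The rotation $R_t$ of $V\oplus V$ through the angle $t$ commutes with $\rho_0\oplus\rho_0$. Therefore
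\[
\bigl(\rho_1\oplus\rho_0r_1,\ R_t(\rho_2\oplus\rho_0r_2)R_t^{-1}\bigr)\,,\qquad0\leq t\leq\pi/2\,,
\]
is a path of representations of $\Gamma$ from $\rho\oplus e_0\rho$ to $e_1\rho\oplus e_2\rho$. This proves the second claim.

The path is natural and additive in $\rho$. So $1=e_1+e_2-e_0$ on the homotopy groups of $h(\Gamma)$, where $h$ is any of $ko$, $ku$ and $ksp$. Hence the last map in
\[
0\to\pi_*h(\Gamma_0)\to\pi_*h(\Gamma_1)\oplus\pi_*h(\Gamma_2)\to\pi_*h(\Gamma)\to0
\]
is onto. The first map is split injective. If $(x_1,x_2)$ maps to zero, then restricting to $\Gamma_1$ and to $\Gamma_2$ shows that $x_1$ and $-x_2$ are pulled back from the same class for $\Gamma_0$. So the sequence is exact, which proves the first claim.
\end{proof}

Given a finite simple graph $L$ and a group $\Gamma_v$ for each vertex, the \emph{graph product} $\Gamma_L$ is the quotient of their free product in which groups at adjacent vertices commute.

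\begin{Prop}\label{prop:graphproduct}
If all $\Gamma_v$ are finitely generated, then
\[
k\MM(\Gamma_L)\simeq\bigvee_{c}\ \bigwedge_{v\in c}\widetilde{k\MM}(\Gamma_v)\,.
\]
Here $c$ runs over all cliques of $L$, including the empty one, and the smash products are formed over $k\MM$.
\end{Prop}

\begin{proof}
The map from the right hand side is given by tensor product, followed by pullback along the retractions $\Gamma_L\to\prod_{v\in c}\Gamma_v$. If $L$ is complete, it is an equivalence by Theorem \ref{thm:product}(1). Otherwise choose distinct non-adjacent vertices $v$ and $w$. Then
\[
\Gamma_L=\Gamma_{L-v}*_{\Gamma_{L-v-w}}\Gamma_{L-w}\,,
\]
and Lemma \ref{lem:amalgam} applies. Every clique of $L$ lies in $L-v$ or in $L-w$, and it lies in both exactly when it lies in $L-v-w$. The claim follows by induction on the number of vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
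Take $\Gamma_v=\Z$ for all $v$, so that $\Hom(\Gamma_L,G)=C_L(G)$. Since $C^*\Z=C_\R(S^\sigma)$, Lemma \ref{lem:realspace} gives $\widetilde{k\MM}(\Z)\simeq k\MM\wedge S^\sigma$. Hence $\widetilde{k\MM}(\Gamma_L)\simeq k\MM\wedge T_L$. By Theorem \ref{thm:bott},
\[
\widetilde{RO}(\Gamma_L)\simeq(H\uZ\wedge T_L)^{C_2}\,,\qquad\widetilde{RSp}(\Gamma_L)\simeq(H\uZ^*\wedge T_L)^{C_2}\,.
\]
By Lemma \ref{lem:spaces} it remains to see that $\Gamma_L$ has stable inverses. By Lemma \ref{lem:amalgam} and induction we may assume $\Gamma_L=\Z^n$. A unitary or symplectic representation of $\Z^n$ lies in a maximal torus, and so it deforms to a trivial one. The same is true of $\rho\oplus\rho$ for an orthogonal representation $\rho$, since this is the realification of a unitary representation.
\end{proof}

Let $c_k$ be the number of cliques with $k$ vertices. The theorem gives
\[
\pi_i(C_L(O))\cong\bigoplus_{k\geq1}\bigl(\pi^{C_2}_{i-k\sigma}k\R\bigr)^{c_k}\,.
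\]
These coefficient groups are listed in \cite[Section 3]{GH19}, and the formulas given there hold for $C_L(O)$ after replacing $\binom nk$ by $c_k$. For example,
\[
\pi_0\cong(\Z/2)^{c_1+c_2+\cdots}\,,\qquad\pi_1\cong(\Z/2)^{c_1}\,,\qquad\pi_2\cong\Z^{c_2}\,,\qquad\pi_3\cong\Z^{c_1}\,.
\]

For the quotients, the groups $\pi_*^{C_2}(H\uZ\wedge S^{k\sigma})$ are the homology of the cellular chain complex
\begin{equation}\label{eq:cellular}
\Z\xleftarrow{\,2\,}\Z\xleftarrow{\,0\,}\Z\xleftarrow{\,2\,}\Z\xleftarrow{\,0\,}\cdots\,,
\end{equation}
concentrated in degrees $0,\dots,k$. The first differential is the transfer, so for $\uZ^*$ it is replaced by an isomorphism. Thus $C_L(Sp)/Sp$ is connected, the odd homotopy groups of both quotients vanish, and for $i\geq1$
\[
\pi_{2i}(C_L(O)/O)\cong\pi_{2i}(C_L(Sp)/Sp)\cong\Z^{c_{2i}}\oplus(\Z/2)^{\sum_{k>2i}c_k}\,.
\]

\subsection{Flat bundles on surfaces}

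Let $S$ be a closed orientable surface of genus $g\geq1$ and $\pi=\pi_1S$. We use the following standard consequence of Yang--Mills theory. For $G=SO(2n+1)$, $Sp(n)$ or $U(n)$, the map
\begin{equation}\label{eq:ym}
\Hom(\pi,G)\to\Map_*(S,BG)
\end{equation}
is $(2n-1)$-connected, where for $U(n)$ the target is restricted to the component of degree zero.

The argument is given for $U(n)$ in \cite{Ram08}, and it uses only the following facts, which hold for all three groups. The map \eqref{eq:ym} is the inclusion of the flat connections into all connections, divided by the free action of the based gauge group. The flat connections are a deformation retract of the open Yang--Mills stratum \cite{Rad92}. The other strata are submanifolds, indexed by non-zero dominant rational coweights $\mu$, of complex codimension $\sum_{\alpha(\mu)>0}(\alpha(\mu)+g-1)$ \cite[Section 10]{AB83}.

This codimension is at least $n$. Indeed, the sum $d$ of the positive entries of $\mu=(\mu_1\geq\dots\geq\mu_n)$ is the degree of a destabilising subbundle, so $d\geq1$. For $U(n)$ we have $\sum_{i<j}(\mu_i-\mu_j)\geq nd$. For the other two groups the sum of the positive roots on $\mu$ is at least $\sum_i(2n-2i+1)\mu_i$, which is at least $nd$ by Chebyshev's sum inequality.

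\begin{proof}[Proof of Theorem \ref{thm:surface}]
Since $O(2n+1)=SO(2n+1)\times\{\pm1\}$, letting $n$ tend to infinity in \eqref{eq:ym} gives $\Hom(\pi,O)\simeq\Map_*(S,BO)$. The same holds for $Sp$, and for $U$ with the component of degree zero. In particular $\pi$ has stable inverses. By Lemma \ref{lem:spaces}, for $k\geq0$ we obtain natural isomorphisms
\begin{equation}\label{eq:as}
\pi_k\widetilde{ko}(\pi)\cong\widetilde{KO}{}^{-k}(S)\,,\qquad\pi_k\widetilde{ksp}(\pi)\cong\widetilde{KSp}{}^{-k}(S)\,.
\end{equation}
There are similar isomorphisms for $ku$ when $k\geq1$, and $\pi_0\widetilde{ku}(\pi)=0$. The same statements hold for the circle, since $\Hom(\Z,G)=G\simeq\Omega BG$.

Choose $2g$ maps $S\to S^1$ that form a basis of $H^1(S;\Z)$, and a map $S\to S^1\times S^1$ of degree one. We have $\widetilde{k\MM}(\Z)\simeq k\MM\wedge S^\sigma$. The summand $k\MM\wedge S^{2\sigma}$ of $k\MM(\Z^2)$ is the common kernel of the restrictions to the two axes. Pullback therefore gives a map
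\[
k\MM\wedge\Bigl(S^0\vee\bigvee_{2g}S^\sigma\vee S^{2\sigma}\Bigr)\to k\MM(\pi)\,.
\]
Apply \eqref{eq:as} and its unitary analogue to $S$, to the torus and to the circle. On homotopy groups our map then becomes the decomposition of the topological K-theory of $S$ given by the stable splitting $S_+\simeq S^0\vee\bigvee_{2g}S^1\vee S^2$. The only exception is the unitary $\pi_0$, where both sides are $\Z$. So the map is an equivalence.

Theorem \ref{thm:bott}, Lemma \ref{lem:spaces} and \eqref{eq:cellular} now compute the homotopy groups of the moduli spaces. For $O$ we find $\pi_0=(\Z/2)^{2g+1}$ and $\pi_2=\Z$, and all other groups vanish. For $Sp$ the only non-zero group is $\pi_2=\Z$.
\end{proof}

In particular $Q_*(\pi)=0$, although $\pi$ has many quaternionic irreducibles when $g\geq2$. Together with Theorem \ref{thm:bott} and Proposition \ref{prop:graphproduct}, Theorem \ref{thm:surface} computes all six spectra of the introduction for every graph product of orientable surface groups, and in particular for every product of such surfaces.

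\subsection{Non-compact groups}

Let $\cG$ be one of the following eight families of Lie groups, and let $\cG'$ be the family next to it.
\[
\begin{array}{l|l}
\cG&\cG'\\\hline
GL_m(\R),\ GL_m(\HH),\ O_m(\C),\ Sp_{2m}(\C)&GL_m(\C)\\
O(p,q),\ Sp(p,q),\ Sp_{2m}(\R),\ O^*(2m)&U(p,q)
\end{array}
\]
Let $K_\cG(\Gamma)$ be the group completion of $\coprod_{G\in\cG}\Hom(\Gamma,G)_{hG}$. Let $R_\cG(\Gamma)$ be the group completion of the disjoint union of the real character varieties, that is, of the spaces of closed orbits.

\begin{Cor}\label{cor:noncompact}
For every finitely generated group $\Gamma$ there is a cofibre sequence
\[
\Sigma^2K_{\cG'}(\Gamma)\to K_\cG(\Gamma)/\eta\to R_\cG(\Gamma)\,.
\]
\end{Cor}

\begin{proof}
Each $G\in\cG$ consists of the automorphisms $x$ of a real inner product space $V$ that are compatible with some auxiliary orthogonal operators. For $GL_m(\R)$ there are none. For $O(p,q)$ and $Sp_{2m}(\R)$ there is an operator $J$ with $J^2=1$, respectively $J^2=-1$, and the condition is $Jx^tJ^{-1}=x^{-1}$. For $O_m(\C)$ and $Sp_{2m}(\C)$ one adds a complex structure that anticommutes with $J$ and commutes with $x$. The remaining three families arise from the first three by adding an action of $\HH$ that commutes with $J$ and $x$. The same relations on a complex inner product space define the groups in $\cG'$.

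Embed $\Hom(\Gamma,G)$ as a closed subset of $\End(V)^{2r}$, using the images $x_1,\dots,x_r$ of a set of generators together with their inverses. The minimal vectors for the conjugation action are the solutions of
\begin{equation}\label{eq:moment}
\sum_i\Bigl([x_i,x_i^t]+[x_i^{-1},(x_i^{-1})^t]\Bigr)=0\,.
\end{equation}
No projection to the Lie algebra of $G$ is needed here, because $s-s^{-1}$ lies in it for every $s\in G$. By Richardson and Slodowy \cite{RS90}, the minimal vectors are a deformation retract of $\Hom(\Gamma,G)$, equivariantly for the maximal compact subgroup, and their quotient by this subgroup is the space of closed orbits.

For $c\geq1$, let $A_c$ be the universal algebra generated by the auxiliary operators and by elements $x_i^{\pm1}$ of norm at most $c$, subject to the relations above, those of $\Gamma$, and \eqref{eq:moment}. Its representation spaces are compact and semialgebraic, so $A_c$ is cellular. We have
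\[
K_\cG(\Gamma)\simeq\colim_cK(A_c)\,,\quad K_{\cG'}(\Gamma)\simeq\colim_cK(A_c\otimes\C)\,,\quad R_\cG(\Gamma)\simeq\colim_cR(A_c)\,.
\]
The proof of Theorem \ref{thm:bott} gives a natural cofibre sequence $\Sigma^2K(A\otimes\C)\to K(A)/\eta\to R(A)$ for every cellular algebra $A$. Pass to the colimit over $c$.
\end{proof}

\end{document}
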